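# Strong Subgame Perfect Equilibria in Multiplayer Graph Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy profile is a strong subgame perfect equilibrium if, after every history, no coalition can deviate so that all its members gain. We determine the complexity of this notion in turn-based games on finite graphs. For reachability, safety, Büchi, co-Büchi and parity objectives, deciding whether such an equilibrium exists is 2EXPTIME-complete. If coalitions have at most $k$ members, the problem is EXPTIME-complete for every fixed $k\ge 2$. The same bounds hold when prescribed players must win or lose. For $k=1$, an equilibrium always exists and the constrained problem is known to be in PSPACE. We also show that doubly exponential memory is always sufficient and sometimes necessary.

## 1 Introduction

Reactive systems are hard to design because they must behave correctly in surroundings that they do not control. *Synthesis* addresses this by deriving a system from its specification. The classical model is a *two-player zero-sum game* on a graph, in which a correct system is a strategy that wins against a hostile environment.

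Many systems instead consist of several agents with goals of their own. They are modelled by *multiplayer games*, and a protocol for the agents is then an equilibrium. A *Nash equilibrium* discourages each agent from leaving the protocol, but may do so through threats that nobody would carry out. A *subgame perfect equilibrium* (SPE) excludes such threats by requiring stability after every history.

Both notions assume that an agent who cheats does so alone. This is hard to justify when agents can communicate, or when one party runs several of them. Aumann's *strong equilibria* [2] resist deviations by coalitions, and Rubinstein [14] required this resistance in every subgame. The resulting *strong SPEs* are the subject of this paper.

The two requirements interact. Whenever a profile plans an outcome, it must ensure that no group of losers of that outcome can win together. This obligation survives for as long as only members of the group deviate. Obligations from many different histories may therefore be pending at once, and we show that they can store the tape of an exponential-space machine.

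**Related works.** SPEs exist in all turn-based games with $\omega$-regular objectives [15]. Their constrained existence problem, in which given players must win or lose, is PSPACE-complete for reachability and safety [7], and NP-complete for co-Büchi and parity [4, 6]. It is EXPTIME-complete for $\omega$-recognizable preferences given by automata [8]. These results concern deviations by a single player.

Coalitions in graph games have been studied for deviations measured against the initial outcome only. Examples are robust equilibria in mean-payoff games [3], strong secure equilibria [5], and the core of games with LTL goals [10]. Bounding the size of coalitions is standard in algorithmic game theory [1].

Strong SPEs can be defined in monadic second-order logic over the unfolding of the graph, so their existence is decidable by Rabin's theorem [13]. To our knowledge, its complexity has not been determined for any of the objectives above, even for coalitions of two players.

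**Contribution.** We settle this question for pure strategies. The new entries in the table hold for each of reachability, safety, Büchi, co-Büchi and parity objectives.

| Size of coalitions | Existence | Constrained existence |
|---|---|---|
| $1$ (known) | always true | in PSPACE |
| at most $k$, for fixed $k\ge2$ | **EXPTIME-complete** | **EXPTIME-complete** |
| unrestricted | **2EXPTIME-complete** | **2EXPTIME-complete** |

The last row also holds for LTL objectives, so strong SPEs are already as hard for reachability as for LTL. We further prove doubly exponential upper and lower bounds on memory.

The upper bounds combine known tools: a game between a Prover and a Challenger [8, 11], the tracking of deviators [3], and determinization. The main contribution is the lower bound. Encoding bits by the payoffs of dedicated players is a familiar device [6, 16]. Our construction keeps these bits in outcomes that are planned but never played, which makes them reusable even under reachability objectives.

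The proofs that are omitted or sketched in the body are given in full in the appendix.

## 2 Multiplayer games

A *game* is a tuple $\mathcal G=(N,V,(V_i)_{i\in N},E,(\Omega_i)_{i\in N},v_0)$. Here $N$ is a set of $n$ players, and $(V,E)$ is a finite directed graph in which every vertex has a successor. The sets $V_i$ partition $V$, and player $i$ *owns* the vertices of $V_i$. A *sink* is a vertex whose only successor is itself.

A *play* is an infinite path from $v_0$, and a *history* is a nonempty finite prefix of a play. The *objective* $\Omega_i$ is the set of plays that player $i$ wins. We write $\mathrm{Win}(\rho)=\{i\mid\rho\in\Omega_i\}$.

A *reachability* objective asks to visit a given set of vertices, and a *Büchi* objective asks to visit it infinitely often. Their complements are *safety* and *co-Büchi* objectives. A *parity* objective assigns integer priorities to vertices and asks that the least priority seen infinitely often be even. We call these five kinds *classical*. An *LTL* objective is given by a formula of linear temporal logic over the vertices.

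A *strategy* of player $i$ chooses a successor after each history ending in $V_i$. We view a *profile*, consisting of one strategy per player, as a single function $\sigma$ on histories. Its *outcome from $h$*, written $\langle\sigma\rangle_h$, is the play that starts with $h$ and then follows $\sigma$. Its *outcome* is $\langle\sigma\rangle_{v_0}$. When $\sigma$ is clear, we put
$$\mathrm{Loss}(h)=N\setminus\mathrm{Win}(\langle\sigma\rangle_h).$$
A profile has *memory of size $M$* if, for some deterministic automaton with $M$ states, $\sigma(h)$ depends only on the last vertex of $h$ and the state reached on $h$.

## 3 Coalitions in subgames

**Definition 1 (Strong SPE).** Let $k\in\{1,2,\dots\}\cup\{\infty\}$. A profile $\sigma$ is a *$k$-SPE* if there are no history $h$, coalition $C\subseteq N$ with $1\le|C|\le k$, and profile $\tau$ differing from $\sigma$ only in the strategies of $C$, such that
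$$C\subseteq\mathrm{Loss}(h)\cap\mathrm{Win}(\langle\tau\rangle_h).$$
A *strong SPE* is an $\infty$-SPE.

The $1$-SPEs are the usual SPEs. From $k=2$ on, existence can fail even on a finite tree.

**Example 2.** The game $\mathcal T$ has seven players: $z$, $a_i$ and $b_{ij}$ for $i,j\in\{0,1\}$. First $z$ chooses $i$, and then $a_i$ chooses $j$. Finally $b_{ij}$ chooses between two sinks: $X_{ij}$, won exactly by $a_i$ and $b_{ij}$, and $Y_{ij}$, won exactly by $z$ and $b_{ij}$.

Suppose that $\sigma$ is a $2$-SPE. If the outcome after the choice of $i$ were $Y_{ij}$, then $a_i$ and $b_{i,1-j}$ would both lose, and together they could reach $X_{i,1-j}$. So the outcome after each $i$ is some $X_{ij}$.

Now let $i$ be the choice of $z$, and let $j$ be the choice of $a_{1-i}$. Both $z$ and $b_{1-i,j}$ lose the outcome of $\sigma$, and together they can reach $Y_{1-i,j}$. Hence $\mathcal T$ has no $2$-SPE.

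We study two problems for each value of $k$.

**Problem 1 (Existence problem).** Given a game, does it have a $k$-SPE?

**Problem 2 (Constrained existence problem).** Given a game and sets $X,Y\subseteq N$, does it have a $k$-SPE whose outcome is won by all of $X$ and lost by all of $Y$?

Section 4 characterizes $k$-SPEs, and Section 5 derives matching upper and lower bounds for both problems.

## 4 Characterizations of strong equilibria

### 4.1 Characterization by objections

Fix a profile $\sigma$ and a play $\rho$. The owner of the last vertex of a prefix $h$ of $\rho$ *deviates at $h$* if the next vertex of $\rho$ is not $\sigma(h)$. Let $\mathrm{Dev}(h,\rho)$ be the set of players who deviate at $h$ or at a longer prefix of $\rho$.

**Definition 3 (Objection).** An *objection* to $\sigma$ is a triple $(h,\rho,C)$, where $h$ is a prefix of the play $\rho$, the set $C$ is nonempty, and
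$$\mathrm{Dev}(h,\rho)\subseteq C\subseteq\mathrm{Loss}(h)\cap\mathrm{Win}(\rho).$$
Its *size* is $|C|$. It is *tight* if $C=\mathrm{Dev}(h,\rho)$ and a deviation occurs at $h$.

**Lemma 4.** *The following assertions are equivalent:*

1. *$\sigma$ is a $k$-SPE;*
2. *there is no objection to $\sigma$ of size at most $k$;*
3. *there is no tight objection to $\sigma$ of size at most $k$.*

In particular, a tight objection cannot start at a history $h$ whose last vertex is owned by a winner of $\langle\sigma\rangle_h$.

### 4.2 Characterization by a two-player game

Fix $k$ and an instance $(\mathcal G,X,Y)$ of Problem 2. Prover and Challenger build a play $\rho=v_0v_1\cdots$ of $\mathcal G$. At step $t$, Prover announces a successor $u_t$ of $v_t$ and a set $W_t\subseteq N$ of promised winners. Challenger then chooses any successor $v_{t+1}$ of $v_t$. If $v_{t+1}\ne u_t$, the step is a *deviation* by the owner of $v_t$.

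Challenger wins if at least one of the following conditions holds, and Prover wins otherwise.

- **(a)** For some $t$, there is no deviation from step $t$ on, and $W_t\not\subseteq\mathrm{Win}(\rho)$.
- **(b)** For some $t$ and some $C\subseteq\mathrm{Win}(\rho)\setminus W_t$ with $1\le|C|\le k$, all deviations from step $t$ on are by members of $C$.
- **(c)** There is no deviation at all, and a player of $X$ loses $\rho$ or a player of $Y$ wins $\rho$.

**Theorem 5.** *The instance has a solution if and only if Prover has a winning strategy. The successors announced by any winning strategy of Prover form a solution.*

*Proof sketch.* Condition (a) forces Prover to keep her promises. Condition (b) then detects objections, and condition (c) enforces the constraint. ∎

## 5 Computation of strong equilibria

We first obtain the upper bounds from Theorem 5. For the lower bounds, we introduce a small programming language and simulate it by equilibria.

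### 5.1 Upper bounds

**Proposition 6.** *Problem 2 is in 2EXPTIME for classical and LTL objectives, even if $k$ is part of the input. Positive instances have solutions with memory of doubly exponential size. For fixed finite $k$ and classical objectives, the problem is in EXPTIME.*

*Proof.* We may assume $k\le n$. Suppose that each objective and its complement are recognized by nondeterministic Büchi automata with at most $M$ states. We can take $M$ polynomial for classical objectives and exponential for LTL [17].

Read a play of the two-player game as a word with letters $(v_t,u_t,W_t,v_{t+1})$. Conditions (a) and (c) are recognized by Büchi automata with $O(nM)$ states, which guess the player concerned and the step $t$.

For (b), an automaton first guesses $C$, among at most $(n+1)^k$ choices. It runs the intersection of the automata of the members of $C$, which has at most $kM^k$ states. It also guesses a step $t$ with $C\cap W_t=\emptyset$, and from then on rejects deviations by players outside $C$. Challenger's condition is thus recognized by a Büchi automaton with
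$$S=O\big(k(n+1)^kM^k\big)$$
states, and we may assume $S\ge n$.

By [12], there is an equivalent deterministic parity automaton with $2^{O(S\log S)}$ states and $O(S)$ priorities. Its product with the two-player game is a parity game with $K=2^{O(S\log S)}|V|^2$ positions. This game can be solved in time $K^{O(S)}$, and its winner has a positional strategy [18].

By Theorem 5, this decides the instance and yields a solution with memory of size $|V|\cdot2^{O(S\log S)}$. Finally, $S$ is at most exponential in general, and is polynomial for fixed $k$ and classical objectives. ∎

For reachability, safety, Büchi and co-Büchi objectives, we can take $M=2$. In these cases the algorithm runs in polynomial time when the number of players is fixed.

### 5.2 Programs

**Definition 7 (Program).** A *program* of width $m\ge1$ has finite sets $P$ of *choice locations* and $Q$ of *instruction locations*, with an initial location $p_0\in P$. Each $p\in P$ has a nonempty set $\mathrm{Succ}(p)\subseteq Q$. Each $q\in Q$ has a set $\mathrm{Succ}(q)\subseteq P$ and carries one of the instructions below. If $\mathrm{Succ}(q)=\emptyset$, then $q$ carries `skip`.

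The instructions act on a register $x\in\{0,1\}^m$, initially $0^m$, and on two sets of words $S_{\rm old}$ and $S_{\rm new}$, initially empty.

| Instruction | Effect |
|---|---|
| `skip` | none |
| `set`$(j,e)$ | $x_j:=e$ |
| `check`$(j,e)$ | fails if $x_j\ne e$ |
| `insert` | adds $x$ to $S_{\rm new}$ |
| `absent` | fails if $x\in S_{\rm old}\cup S_{\rm new}$ |
| `tick` | $(S_{\rm old},S_{\rm new}):=(S_{\rm new},\emptyset)$ |

A *run* is played by Eve and Adam, starting from $p_0$. At $p$, Eve chooses $q\in\mathrm{Succ}(p)$, and its instruction is executed. If it fails, the run stops and Adam wins. If $\mathrm{Succ}(q)=\emptyset$, the run stops and Eve wins. Otherwise Adam chooses the next location in $\mathrm{Succ}(q)$.

A program is *terminating* if all its runs are finite. It is *plain* if it uses only `skip`, `set` and `check`.

**Lemma 8.** *Deciding whether Eve wins a terminating program is 2EXPTIME-hard. For plain terminating programs, it is EXPTIME-hard.*

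*Proof sketch.* The register can hold the tape of an alternating polynomial-space machine. The two sets can hold two consecutive configurations of an alternating exponential-space machine, with one word per tape cell. ∎

### 5.3 From programs to games

Fix a program $\Pi$ of width $m$ and one of the four kinds reachability, safety, Büchi and co-Büchi. We build a game $\mathcal G(\Pi)$ with objectives of that kind.

Below, $i\in\mathbb Z_3$ is a *phase*, $\mu\in\mathbb Z_4$ is a *mode*, $1\le j\le m$ and $e\in\{0,1\}$. The phase counts instructions and the mode counts ticks. A *context* is a triple $c=(q,i,\mu)$ with $q\in Q$.

**Players and graph.** There are *drivers* $d_{i,\mu}$, *guards* $g_i$, *literals* $\ell_{j,e}$ and a *tagger* $\iota$. We call these players *ordinary*. There are also two special players, $\nu$ and $z$.

The graph has six sinks $Z,R_0,R_1,R_2,O,A$, owned by $\nu$. The other vertices are listed in the table, where $c=(q,i,\mu)$.

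| Vertex | Owner | Successors |
|---|---|---|
| *Main part* | | |
| $v_0$ | $d_{0,0}$ | $Z$ and $\mathsf{choice}(p_0,1,0)$ |
| $\mathsf{choice}(p,i,\mu)$ | $\nu$ | $\mathsf{guard}(q,i,\mu')$ for $q\in\mathrm{Succ}(p)$, where $\mu'=\mu+1$ if $q$ carries `tick` and $\mu'=\mu$ otherwise |
| $\mathsf{guard}(c)$ | $g_i$ | $R_i$ and $\mathsf{drive}(c)$ |
| $\mathsf{drive}(c)$ | $d_{i,\mu}$ | $\mathsf{pick}(c,1)$; $\mathsf{choice}(p,i+1,\mu)$ for $p\in\mathrm{Succ}(q)$; $\mathsf{test}(i,1,0)$ if $q$ carries `absent` |
| *Gadget of $c$* | | |
| $\mathsf{pick}(c,j)$ | $\nu$ | $\mathsf{bit}(c,j,0)$ and $\mathsf{bit}(c,j,1)$ |
| $\mathsf{bit}(c,j,e)$ | $\ell_{j,1-e}$ | $\mathsf{pick}(c,j+1)$ and $R_i$ |
| $\mathsf{pick}(c,m+1)$ | $\nu$ | itself for reachability and safety; $\mathsf{pick}(c,1)$ for Büchi and co-Büchi |
| *Chain of phase $i$* | | |
| $\mathsf{test}(i,j,0)$ | $\ell_{j,0}$ | $\mathsf{test}(i,j,1)$ and $\mathsf{test}(i,j+1,0)$ |
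| $\mathsf{test}(i,j,1)$ | $\ell_{j,1}$ | $O$ and $\mathsf{test}(i,j+1,0)$ |
| $\mathsf{test}(i,m+1,0)$ | $\nu$ | $R_{i+1}$ and $\mathsf{tag}(i)$ |
| $\mathsf{tag}(i)$ | $\iota$ | $O$ and $A$ |

We make two adjustments to the gadget of $c$. If $q$ carries `check`$(j,e)$ or `set`$(j,e)$, we delete $\mathsf{bit}(c,j,1-e)$. If $q$ carries `set`$(j,e)$, we also delete the edge from $\mathsf{bit}(c,j,e)$ to $R_i$.

**Objectives.** Player $\nu$ wins every play, and $z$ wins only the play $v_0Z^\omega$. Both objectives can be expressed in each of the four kinds. Since $z$ owns no vertex, we omit him when listing losers.

For a word $x$ and a context $c=(q,i,\mu)$, define
$$\begin{aligned}
\Lambda(x)&=\{\ell_{j,x_j}\mid 1\le j\le m\},\\
K(c)&=\{g_{i-1}\}\cup\{d_{i',\mu'}\mid i'\in\mathbb Z_3,\ \mu'\ne\mu+2\}\cup\{\iota\mid q\text{ carries }\texttt{insert}\},\\
L_0&=\{g_2\}\cup\{d_{i',\mu'}\mid i'\in\mathbb Z_3,\ \mu'\neq2\}\cup\Lambda(0^m).
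\end{aligned}$$

The following vertices *reward* or *penalize* ordinary players, and no other vertex does.

- The vertex $\mathsf{bit}(c,j,e)$ rewards $\ell_{j,1-e}$ and penalizes $\ell_{j,e}$.
- The vertex $\mathsf{pick}(c,m+1)$ penalizes the members of $K(c)$. It rewards all other ordinary players except the literals.
- Each of the six sinks rewards the following players and penalizes all other ordinary players:
  - $R_i$ rewards $g_i$, the drivers of phase $i-1$, and all literals;
  - $O$ rewards all literals and $\iota$;
  - $A$ rewards all drivers, all literals and $\iota$;
  - $Z$ rewards the ordinary players outside $L_0$.

With reachability objectives, an ordinary player wants to be rewarded at least once, and with Büchi objectives infinitely often. With safety objectives he wants never to be penalized, and with co-Büchi objectives only finitely often.

The game has polynomial size. The proofs use only the following properties of the objectives, which hold for all four kinds.

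- **(W1)** If a play ends in one of the six sinks, a driver, a guard or the tagger wins exactly when that sink rewards him. The same holds for literals if the play visits no gadget. If the play moves from $\mathsf{bit}(c,j,e)$ to $R_i$, then $\ell_{j,1-e}$ wins.
- **(W2)** If a play stays forever in the gadget of $c$, its losers other than literals are the members of $K(c)$. If moreover its only bit vertices are $\mathsf{bit}(c,j,x_j)$ for $1\le j\le m$, we say that it *records* $x$. Its set of losers is then $K(c)\cup\Lambda(x)$.
- **(W3)** If a play stays forever in the main part, then all guards lose or all drivers win.

For (W1), note that with reachability or safety objectives a play cannot leave $\mathsf{pick}(c,m+1)$, and visits at most one bit vertex for each $j$. With the other two kinds, only the sink matters.

**Proposition 9.** *Let $\Pi$ be a terminating program.*

1. *If Eve wins $\Pi$, then $\mathcal G(\Pi)$ has a strong SPE whose outcome is won by $z$.*
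2. *If $\sigma$ is a strong SPE of $\mathcal G(\Pi)$ whose outcome is won by $z$, then its moves at choice vertices give a winning strategy for Eve. If $\Pi$ is plain, it suffices that $\sigma$ be a $2$-SPE.*

*Proof sketch.* Each passage through a choice, a guard and a drive vertex simulates one instruction. The guards force the equilibrium to plan an immediate exit into the gadget, where the register is recorded in the set of losers. The simulation continues when the driver deviates from this plan.

The abandoned plan remains binding in two ways. First, the driver could team up with any losing literal who owns a vertex of the next planned outcome, and the two could escape to a sink $R_i$. This forces the next plan to copy the register correctly.

Second, the losers of the plan include all drivers of the current and next modes. So the recorded word remains available to larger coalitions until two ticks have passed. If it was inserted and is later declared absent, the chain gives one of these coalitions an objection.

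Conversely, when Eve follows a winning strategy, none of these objections arises. Histories in which $\nu$ has deviated carry no earlier obligation, because $\nu$ never loses. ∎

### 5.4 Decision problems over strong equilibria

It remains to remove the constraint on $z$. Let $\mathcal G$ be a game with a player $z$ and with objectives of one of the four kinds above. Obtain $\mathcal G'$ from the tree $\mathcal T$ of Example 2 by replacing the sink $X_{00}$ with $\mathcal G$, where the players $a_i$ and $b_{ij}$ are new.

On plays entering $\mathcal G$, the old players keep their objectives, $a_0$ and $b_{00}$ win, and the other new players lose. The remaining sinks of $\mathcal T$ keep their winners. These objectives are of the same kind as those of $\mathcal G$.

**Lemma 10.** *Let $2\le k\le\infty$. Every $k$-SPE of $\mathcal G'$ induces a $k$-SPE of $\mathcal G$ whose outcome is won by $z$. Conversely, every such $k$-SPE of $\mathcal G$ extends to a $k$-SPE of $\mathcal G'$.*

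*Proof.* A $k$-SPE of $\mathcal G'$ induces one of $\mathcal G$, since $\mathcal G$ is a subgame. If $z$ lost its outcome, that outcome would have the same winners as $X_{00}$ among the seven players of $\mathcal T$. The argument of Example 2 would then give an objection of size at most two.

Conversely, let $z$ and both players $a_i$ choose $0$, and let $b_{ij}$ move to $X_{ij}$, or into $\mathcal G$ if $ij=00$. The owner of each inner vertex of the tree wins the outcome from that vertex. So every tight objection starts inside $\mathcal G$, and is an objection to the given profile. Lemma 4 concludes the proof. ∎

**Theorem 11.** *For each of reachability, safety, Büchi, co-Büchi and parity objectives, Problems 1 and 2 are*

1. *EXPTIME-complete for every fixed finite $k\ge2$;*
2. *2EXPTIME-complete for $k=\infty$.*

*The second statement also holds for LTL objectives.*

*Proof.* The upper bounds follow from Proposition 6, since Problem 1 is a special case of Problem 2.

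Let $\Pi$ be terminating. By Proposition 9 and Lemma 10, Eve wins $\Pi$ if and only if $\mathcal G(\Pi)'$ has a strong SPE. If $\Pi$ is plain, the same equivalence holds for $k$-SPEs for each $k\ge2$, because every strong SPE is a $k$-SPE and every $k$-SPE is a $2$-SPE.

Lemma 8 now gives the lower bounds for the first four kinds. Büchi objectives are special cases of both parity and LTL objectives. ∎

The memory bound of Proposition 6 cannot be improved to a single exponential.

**Theorem 12.** *For each $m\ge1$, there is a reachability game with a vertex set $V$ of size polynomial in $m$ that has a strong SPE, and in which every strong SPE needs memory of size at least $2^{2^m}/|V|$.*

*Proof.* Consider the following terminating program $\Pi_m$, of width $m+1$ and polynomial size. In its first part, it counts through all $\alpha\in\{0,1\}^m$. For each $\alpha$, Adam chooses a bit $f(\alpha)$, and the word $(\alpha,f(\alpha))$ is inserted. Counting uses only `set` and `check`, as in the proof of Lemma 8.

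In the second part, Adam writes some $\alpha$ into the register and Eve writes a bit $\beta$. The program executes `absent` on $(\alpha,\beta)$ and halts. Eve wins by choosing $\beta=1-f(\alpha)$, and loses with the other bit.

By Proposition 9 and Lemma 10, the game $\mathcal G(\Pi_m)'$ has a strong SPE, and each of its strong SPEs yields a winning strategy for Eve. Fix one with finite memory. For each of the $2^{2^m}$ functions $f$, take the history that simulates the first part.

If two such histories ended in the same vertex and memory state, Eve would answer every $\alpha$ in the same way after both. She would then lose one of the two runs on an $\alpha$ where the functions differ. Hence there are at least $2^{2^m}$ pairs of a vertex and a memory state. ∎

## 6 Conclusion

We determined the complexity of strong SPEs for the five classical kinds of objectives and every fixed bound on coalition size. Allowing pairs of players to deviate already makes existence EXPTIME-complete. Allowing arbitrary coalitions makes it 2EXPTIME-complete and can force doubly exponential memory.

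Our lower bounds use an unbounded number of players, and we have not determined the complexity for parity objectives when this number is fixed. They also rely on every member of a coalition gaining strictly. It would be interesting to treat coalitions in which one member gains and the others are merely unharmed, as well as concurrent games and quantitative objectives.

## A Proofs of Section 4: Characterizations of strong equilibria

### A.1 Characterization by objections

*Proof of Lemma 4.* If $h,C,\tau$ violate Definition 1, then $(h,\langle\tau\rangle_h,C)$ is an objection. Conversely, given an objection $(h,\rho,C)$, let $\tau$ follow $\rho$ at the prefixes of $\rho$ from $h$ on, and agree with $\sigma$ elsewhere. Only strategies of $C$ change, and $\langle\tau\rangle_h=\rho$. This proves $1\Leftrightarrow2$.

The implication $2\Rightarrow3$ is immediate. For the converse, take an objection $(h,\rho,C)$. Since $C$ is nonempty, $\rho$ and $\langle\sigma\rangle_h$ have different winners, so a deviation occurs at or after $h$. Let $h'$ be the first prefix at which one does. Then $\langle\sigma\rangle_{h'}=\langle\sigma\rangle_h$, so $(h',\rho,\mathrm{Dev}(h',\rho))$ is a tight objection of size at most $|C|$. ∎

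### A.2 Characterization by a two-player game

*Proof of Theorem 5.* Let $\sigma$ be a solution. After a history $h$, let Prover announce $\sigma(h)$ and $\mathrm{Win}(\langle\sigma\rangle_h)$. Conditions (a) and (c) cannot hold. If (b) held for $t$ and $C$, then $(v_0\cdots v_t,\rho,C)$ would be an objection of size at most $k$, contrary to Lemma 4. So Prover wins.

Conversely, fix a winning strategy of Prover. Each history $h$ of $\mathcal G$ determines her announcements along it. Let $(\sigma(h),W(h))$ be the last one. Challenger can produce any play of $\mathcal G$, and the deviations in the two-player game are exactly the deviations from $\sigma$.

Since (a) fails on $\langle\sigma\rangle_h$, we have $W(h)\cap\mathrm{Loss}(h)=\emptyset$ for every $h$. An objection $(h,\rho,C)$ of size at most $k$ would therefore make (b) true on $\rho$. Hence $\sigma$ is a $k$-SPE. Since (c) fails on its outcome, it satisfies the constraint. ∎

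## B Proofs of Section 5: Computation of strong equilibria

### B.1 Programs

*Proof of Lemma 8.* Alternating polynomial space equals EXPTIME, and alternating exponential space equals 2EXPTIME [9]. By adding a step counter, we may assume that all computation paths of the machines halt.

A program can branch on a register bit. Eve guesses the bit and the program checks it, so that a wrong guess loses at once. Using `set`, a program of polynomial size can therefore increment or decrement a binary counter, and test whether it is zero or maximal.

Existential and universal choices are made by Eve and Adam respectively. Acceptance is a location without successors. Rejection is `check`$(1,0)$ followed by `check`$(1,1)$.

For a polynomial-space machine, we keep the tape in the register, and the state and head position in the location. This gives a plain terminating program of polynomial size, which Eve wins exactly when the machine accepts.

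Now fix a machine using $2^r$ cells, with $r$ polynomial in the input length. Write a configuration as a word of length $2^r$ over a fixed alphabet, with the state attached to the scanned cell. Once a transition is chosen, the new symbol of cell $u$ depends only on the old symbols of cells $u-1$, $u$ and $u+1$, where cells beyond the ends count as blank.

The register holds a triple $(b,u,a)$ consisting of a bit, an $r$-bit address and a symbol. The program works in rounds. Round $s$ inserts the words $(s\bmod2,u,a)$ for all cells $u$, where $a$ is the symbol of $u$ in the $s$-th configuration. While doing so, it notes the state and the scanned symbol in its location. Round $0$ inserts the initial configuration.

After each round, the program accepts or rejects if the machine does. Otherwise it executes `tick`, and Eve or Adam chooses a transition according to the type of the state. The next round counts through the addresses. For each address, it reads the three relevant old symbols into its location and inserts the new symbol.

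To read the old symbol of cell $u$ in round $s$, put $b=(s-1)\bmod2$. Eve guesses a symbol $a$, and the program executes `absent` on $(b,u,a')$ for every $a'\ne a$. At this point $S_{\rm old}$ describes configuration $s-1$, and all words of $S_{\rm new}$ start with $1-b$. So exactly one stored word starts with $(b,u)$, and only the correct guess avoids failure.

A wrong guess thus ends the run before the guessed value is used, and all other runs follow computation paths of the machine. The program is therefore terminating, has polynomial size, and is won by Eve exactly when the machine accepts. ∎

### B.2 From programs to games

We first fix notation. Consider an initial part $p_0q_1p_1\cdots p_{t-1}q_t$ of a run. Let $x^s$ be the register after $q_s$, with $x^0=0^m$. Let $\mu_s$ be the number of ticks among $q_1,\dots,q_s$. When used as phases and modes, integers are reduced modulo $3$ and $4$ respectively.

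Put $h_0=v_0$ and $d_0=d_{0,0}$. For $1\le s\le t$, put
$$c_s=(q_s,s,\mu_s),\qquad d_s=d_{s,\mu_s},\qquad L_s=K(c_s)\cup\Lambda(x^s),$$
$$h_s=h_{s-1}\cdot\mathsf{choice}(p_{s-1},s,\mu_{s-1})\cdot\mathsf{guard}(c_s)\cdot\mathsf{drive}(c_s).$$
The last vertex of $h_s$ is owned by $d_s$. We use the following two facts, the first of which is immediate from the definitions.

- **(R1)** For $s\ge0$, we have $d_s\in L_s$ and $g_{s+1}\notin L_s$. Moreover, $\ell_{j,e}\in L_s$ exactly when $e=x^s_j$. For $s\ge1$, we also have $d_{s-1}\in L_s$.
- **(R2)** If $q_t$ carries `absent`, it fails exactly when, for some $s\le t$,
$$C_{s,t}:=\{d_s,\dots,d_t,\iota\}\cup\Lambda(x^t)\subseteq L_s.$$

To see (R2), note that $\iota\in L_s$ means that $s\ge1$ and $q_s$ carries `insert`. The inclusion $\Lambda(x^t)\subseteq L_s$ means that $x^s=x^t$. The number of ticks grows by at most one per step, and $L_s$ omits exactly the drivers of mode $\mu_s+2$. Hence $\{d_s,\dots,d_t\}\subseteq L_s$ exactly when $\mu_t\le\mu_s+1$. This is the condition for a word inserted at step $s$ to be still stored at step $t$.

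*Proof of Proposition 9(1).* Fix a winning strategy $\eta$ of Eve. We define $\sigma$ by induction on the length of histories.

Call a history *faithful* if $\nu$ has not deviated along it. The definition below ensures that a faithful history with $t\ge1$ guard vertices determines an initial part $p_0q_1\cdots q_t$ of a run consistent with $\eta$. None of its instructions fails, so the gadget of $c_t$ contains a path recording $x^t$.

Set $\sigma(v_0)=Z$. In the main part and the gadgets, define $\sigma$ as follows.

- On faithful histories, it follows $\eta$ at choice vertices. It moves from $\mathsf{guard}(c_t)$ to $\mathsf{drive}(c_t)$, then enters the gadget and records $x^t$.
- On unfaithful histories, it moves from guard and bit vertices to $R_i$ whenever that edge exists. It moves from a drive vertex to a choice vertex whenever there is one.

In a chain, $\sigma$ always moves from $\mathsf{test}(i,j,0)$ to $\mathsf{test}(i,j,1)$ for $j\le m$. It moves from $\mathsf{test}(i,j,1)$ and from $\mathsf{tag}(i)$ to $O$.

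A history reaching $\mathsf{test}(i,m+1,0)$ determines a word $\alpha$, where $\alpha_j=e$ if it moved to $\mathsf{test}(i,j+1,0)$ from $\mathsf{test}(i,j,e)$. Each of these moves is a deviation by $\ell_{j,\alpha_j}$. If the history is faithful, $\sigma$ moves to $\mathsf{tag}(i)$ when $\alpha=x^t$, and to $R_{i+1}$ otherwise.

All remaining moves are arbitrary. The outcome $v_0Z^\omega$ is won by $z$. Suppose for a contradiction that $(h,\rho,C)$ is a tight objection. Since $\nu$ never loses, $\nu\notin C$.

**Where the objection starts.** The last vertex of $h$ has at least two successors, and its owner loses $\langle\sigma\rangle_h$. This excludes the following cases.

- *A chain vertex not owned by $\nu$.* The outcome ends in $O$, which its owner wins.
- *A guard or bit vertex, with $h$ unfaithful.* The outcome ends in $R_i$, which its owner wins by (W1).
- *A drive vertex of phase $i$, with $h$ unfaithful.* Having two successors, it has a choice vertex among them, since locations without successors carry `skip`. The outcome then ends in $R_{i+1}$, which its owner wins.
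- *A guard or bit vertex, with $h$ faithful.* The outcome records $x^t$. The owner is $g_t$ or $\ell_{j,1-x^t_j}$, and he wins by (W2).

Hence $h=h_s$ for some $s\ge0$ and some run consistent with $\eta$, and $C\subseteq L_s$.

All prefixes of $\rho$ are faithful, because $\nu\notin C$. As $\Pi$ is terminating, $\rho$ leaves the main part. Let $t\ge s$ be its number of guard vertices. Under $\sigma$, the drivers would exit the main part, so $d_s,\dots,d_{t-1}$ all deviate and belong to $C$. Also, $\rho$ does not follow $\sigma$ at $h_s$, so $t>s$ in the first two cases below.

**Case 1: $\rho$ moves to $R_t$ from $\mathsf{guard}(c_t)$ or from the gadget of $c_t$.** Only drivers of phase $t-1$ win $\rho$. If $s\le t-2$, then $d_{t-2}\in C$ loses, so $s=t-1$.

The move to $R_t$ is a deviation, either by $g_t$ or by $\ell_{j,1-x^t_j}$ for some $j$. In the latter case the edge to $R_t$ exists, so $q_t$ does not set bit $j$, and $x^t_j=x^{t-1}_j$. By (R1), the deviator is outside $L_{t-1}$ in both cases. This contradicts $C\subseteq L_s$.

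**Case 2: $\rho$ stays in the gadget of $c_t$.** Then $d_{t-1}\in C$ loses $\rho$ by (W2) and (R1), a contradiction.

**Case 3: $\rho$ enters a chain from $\mathsf{drive}(c_t)$.** Then $q_t$ carries `absent` and $d_t\in C$. As $d_t$ wins $\rho$, the play does not end in $O$. It therefore reaches $\mathsf{test}(t,m+1,0)$ with some word $\alpha$. We have $\Lambda(\alpha)\subseteq C\subseteq L_s$, which gives $\alpha=x^s$.

If $\alpha\ne x^t$, then $s<t$ and $\rho$ ends in $R_{t+1}$. There $d_{t-1}\in C$ loses, a contradiction.

If $\alpha=x^t$, then $\rho$ passes through $\mathsf{tag}(t)$ and ends in $A$, so $\iota\in C$. Thus $C_{s,t}\subseteq C\subseteq L_s$. By (R2), $q_t$ fails, although $\eta$ is winning.

There is no tight objection, so $\sigma$ is a strong SPE by Lemma 4. ∎

*Proof of Proposition 9(2).* After $p_0q_1\cdots q_{t-1}p_{t-1}$, let Eve choose the location $q_t$ whose guard vertex $\sigma$ selects after the history
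$$h=h_{t-1}\cdot\mathsf{choice}(p_{t-1},t,\mu_{t-1}).$$
We prove by induction on $t$ that, in every run consistent with this strategy:

- $\mathrm{Loss}(h_t)=L_t$;
- if $t\ge1$, then $h_t$ follows $\sigma$ from $h$ on, and $q_t$ does not fail.

Since $\Pi$ is terminating, this shows that Eve wins. For $t=0$, the outcome is $v_0Z^\omega$ because $z$ wins it, and its losers are $L_0$. Let $t\ge1$ and $\pi=\langle\sigma\rangle_h$.

**Step 1: $d_{t-1}$ loses $\pi$.** Otherwise $(h_{t-1},\pi,\{d_{t-1}\})$ would be an objection, because $d_{t-1}\in L_{t-1}$.

**Step 2: $\pi$ enters the gadget of $c_t$ directly and stays there.** If $\pi$ visits a guard vertex of phase $i$ after $h$, then $g_i$ wins $\pi$. Otherwise his move to $R_i$ would give an objection of size one. In particular, $g_t$ wins $\pi$. By Step 1 and (W3), $\pi$ leaves the main part.

Let $i$ be the phase of its last guard vertex. The play then stays in a gadget of phase $i$, or ends in one of $R_i$, $R_{i+1}$, $O$ and $A$. In each case $g_{i-1}$ loses, by (W1) and (W2). Successive guard vertices have successive phases, so $\pi$ visits only one guard vertex after $h$, namely $\mathsf{guard}(c_t)$.

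Since $g_t$ wins, $\pi$ does not end in $R_{t+1}$, $O$ or $A$. Since $d_{t-1}$ loses, it does not end in $R_t$. Thus $\pi$ extends $h_t$ and stays in the gadget of $c_t$.

**Step 3: $\pi$ records $x^t$, and $q_t$ is not a failing `check`.** Suppose that $\pi$ visits a vertex $\mathsf{bit}(c_t,j,e)$ that has an edge to $R_t$, with $e\ne x^{t-1}_j$. Its owner $\ell_{j,1-e}$ belongs to $L_{t-1}$ by (R1). Let $\rho$ follow $\pi$ up to this vertex and then move to $R_t$. By (W1),
$$(h_{t-1},\ \rho,\ \{d_{t-1},\ell_{j,1-e}\})$$
is an objection of size two, which is impossible.

So every visited bit vertex with an edge to $R_t$ carries the old value of its bit. If $q_t$ carries `check`$(j,e)$, then $\pi$ must visit $\mathsf{bit}(c_t,j,e)$, and the check succeeds. If it carries `set`$(j,e)$, then $\pi$ must also visit $\mathsf{bit}(c_t,j,e)$, and $e$ is the new value of bit $j$. In all cases $\pi$ records $x^t$, so $\mathrm{Loss}(h_t)=L_t$ by (W2).

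This completes the induction for plain programs, and only objections of size at most two have been used.

**Step 4: $q_t$ is not a failing `absent`.** Suppose that it is. By (R2), there is $s\le t$ with $C_{s,t}\subseteq L_s$. Extend $h_t$ to $\mathsf{test}(t,1,0)$, and cross the chain as follows for $j=1,\dots,m$.

- If $x^t_j=0$, move directly from $\mathsf{test}(t,j,0)$ to $\mathsf{test}(t,j+1,0)$.
- If $x^t_j=1$, follow $\sigma$ at $\mathsf{test}(t,j,0)$. If this leads to $\mathsf{test}(t,j,1)$, move from there to $\mathsf{test}(t,j+1,0)$.

Only members of $\Lambda(x^t)$ can deviate during this crossing. At $\mathsf{test}(t,m+1,0)$, follow $\sigma$.

If this leads to $R_{t+1}$, let $\rho$ be the resulting play. Then $(h_t,\rho,\{d_t\}\cup\Lambda(x^t))$ is an objection, by (R1) and (W1).

Otherwise it leads to $\mathsf{tag}(t)$, and we let $\rho$ continue to $A$. By the induction hypothesis and Step 2, only the drivers $d_s,\dots,d_{t-1}$ can deviate between $h_s$ and $h_t$. Therefore $\mathrm{Dev}(h_s,\rho)\subseteq C_{s,t}$. All members of $C_{s,t}$ lose $\langle\sigma\rangle_{h_s}$ and win $\rho$, so $(h_s,\rho,C_{s,t})$ is an objection.

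Both cases contradict the assumption that $\sigma$ is a strong SPE. Hence $q_t$ does not fail, which completes the induction. ∎
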